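\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathfrak A}
\newcommand{\B}{\mathfrak B}
\newcommand{\M}{\mathfrak M}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\U}{\mathcal U}
\newcommand{\St}{\mathcal S}
\newcommand{\Ba}{\operatorname{Bar}}
\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\kk}{\mathbf k}
\newcommand{\dd}{^{**}}
\newcommand{\sa}{_{sa}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

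\title{Universal measurability and the barycentric formula\\ for $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An element of the double dual of a $C^*$-algebra may be called measurable because it is an iterated limit of sequences (Davies), because it can be squeezed between semicontinuous elements (Pedersen), or because it is a Borel function of the state which obeys the barycentric formula. We determine how these notions are related.

Pedersen's universally measurable elements span a $C^*$-algebra whenever the algebra is separable, but need not be closed under squaring at density $\aleph_1$. This settles a problem going back to 1972. In the separable case, a Borel element is universally measurable exactly when it obeys the barycentric formula. Our main result is that all such elements are iterated sequential limits if and only if the algebra is of type I. In every other separable $C^*$-algebra the Lebesgue--Hausdorff theorem fails at the second Baire class, and no countable set of additional generators can repair it.
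\end{abstract}

\section{Introduction}

A self-adjoint element $x$ of the double dual of a $C^*$-algebra $\A$ is a bounded affine function on the quasi-state space $Q(\A)$. Suppose that this function is Borel. Even for $\A=C([0,1])$ it need not come from a function on $[0,1]$; Choquet's example assigns to a measure the mass of its atomic part. It does come from a Borel function on $[0,1]$ precisely when the following equivalent conditions hold.
\begin{itemize}
\item[(a)] $x$ lies in $\Sigma(\A)$, the smallest weakly sequentially closed subset of $\A\dd$ containing $\A$.
\item[(b)] $x$ lies in $\U(\A)$, the set of elements which can be squeezed, at any given state, between an upper and a lower semicontinuous element.
\item[(c)] $x$ obeys the \emph{barycentric formula}: for every Borel probability measure $\mu$ on $Q(\A)$, with barycenter $\phi_\mu$,
\[
\phi_\mu(x)=\int\psi(x)\,d\mu(\psi).
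\]
\end{itemize}
This equivalence contains both the regularity of measures and the Lebesgue--Hausdorff theorem that Borel functions are iterated limits of continuous ones.

All three conditions make sense for any $\A$. They are the measure-theoretic side of the noncommutative topology of open projections and semicontinuous elements \cite{AP}. On the topological side, Akemann and Eilers \cite{AE} showed how far the commutative picture can mislead: a dense open projection may fail to be regular, even in the stabilized $2^\infty$ UHF algebra. Here we put the measure theory to the same test.

The envelope $\Sigma(\A)$ was introduced by Davies \cite{Da}. It contains the monotone and strong sequential closures of $\A$, so it is the largest of the customary Borel envelopes; see \cite[4.5]{Pbook} and \cite{Be}. The set $\U(\A)$ of \emph{universally measurable} elements was introduced by Pedersen \cite{P72}, who left open whether it is a Jordan algebra. The best result we know of is due to Brown \cite{Br}, who found large $C^*$-algebras inside its span.

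Condition (c) belongs to convexity theory. By theorems of Choquet and Mokobodzki, an affine function of the first Baire class on a compact convex set obeys the barycentric formula and is the limit of a sequence of continuous affine functions; see \cite{LMNS}. Talagrand \cite{Ta} constructed a compact convex set on which (c) does not imply (a) in the second class. Answering a question from \cite{AGR}, Ludv\'\i k and Spurn\'y \cite{LS} showed that in the $2^\infty$ UHF algebra an element of the second class satisfying (c) need not be reached by \emph{two} passages to the limit. This leaves room for a mere shift of levels, which by Capon's theorem \cite{Ca} is all that can happen on a simplex. Writing $\Ba(\A)$ for the set of Borel elements of $\A\dd$ which satisfy (c), we are left with three questions.
\begin{itemize}
\item[(I)] Is $\U(\A)$ the self-adjoint part of a $C^*$-algebra?
\item[(II)] For separable $\A$, is every self-adjoint element of $\Ba(\A)$ universally measurable?
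\item[(III)] For separable $\A$, is $\Ba(\A)=\Sigma(\A)$?
\end{itemize}

We answer all three. The answer to (I) is yes for separable $\A$, where $\U(\A)$ is also weakly sequentially closed (Theorem \ref{algebra}), and no for an algebra of density $\aleph_1$ (Theorem \ref{square}). The answer to (II) is yes, and as a consequence $\Ba(\A)$ is a $C^*$-algebra (Theorem \ref{capac} and Corollary \ref{baralg}). Our main result, Theorem \ref{main}, is that \emph{the answer to {\rm(III)} is yes if and only if $\A$ is of type I}. When $\A$ is not of type I, the algebra $\Ba(\A)$ is not even countably generated under weak sequential limits.

The example behind the last result is a generalized sum of scalar multiples of minimal projections in the matrix algebras $\mathbf M_{2^n}$. We distinguish it from all iterated limits by a category argument on a space of states. The use of category was suggested by Blackwell's theorem that limits in probability cannot be computed by a Borel function \cite{Bl}, and the kind of function we look for by \cite{Ta}, although neither result enters the proof. Our use of capacities for (II) follows a pattern familiar from Mokobodzki's work and from Kellerer's duality theorem \cite{Ke}. The counterexample to (I) is, like the basic example of \cite{AE}, a field of unit vectors which appears shorter in the weak topology. Its model is the classical scalarly null function with values in a nonseparable Hilbert space.

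\section{Preliminaries}

\subsection{Notation}

We let $\A\dd$ act on the universal Hilbert space of $\A$, and the words \emph{weak} and \emph{strong} refer to this action. Weakly convergent sequences are bounded. States of $\A$ are identified with normal states of $\A\dd$, and the state space $S(\A)$ and $Q(\A)$ carry the weak$^*$ topology. For a unit vector $\xi$ we write $\omega_\xi$ for its vector state and $p_\xi$ for the projection onto its span. The $2^\infty$ UHF algebra is denoted by $\M$ and its trace by $\tau$. We put $\M_n=\mathbf M_2^{\otimes n}$ and $\D=\bigcup_n\M_n$.

For $X\subseteq\A\dd$, let $\Sigma(X)$ be the smallest weakly sequentially closed $*$-subalgebra containing $X$. For $X=\A$ this agrees with the definition in (a), by \cite[Lemma 2.1]{Da}. Let $\St(\A)$ be the smallest subset of $\A\dd\sa$ which contains $\A\sa$ and is closed under strong limits of sequences.

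\subsection{Universal measurability}

An element of $\A\dd\sa$ is \emph{lower semicontinuous} if it is a norm limit of suprema of bounded increasing nets in $\A\sa$. Its negative is then \emph{upper semicontinuous}. These are the strong notions of \cite{AP}. By definition, $x\in\U(\A)$ if for every state $\phi$ and every $\epsilon>0$ there are an upper semicontinuous $k$ and a lower semicontinuous $h$ with
\[
k\le x\le h,\qquad \phi(h-k)<\epsilon .
\]
Clearly it suffices to find such $k$ and $h$ in $\U(\A)$. We shall use the following known facts.

\begin{theorem}\label{known}
Let $\A$ be a $C^*$-algebra.
\begin{itemize}
\item[(i)] $\U(\A)$ is a strongly sequentially closed real vector space containing the semicontinuous elements. In particular $\St(\A)\subseteq\U(\A)$.
\item[(ii)] $\St(\A)$ is the self-adjoint part of a $C^*$-subalgebra of $\Sigma(\A)$. It is closed under taking range projections and countable infima of projections.
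\item[(iii)] If $\A$ is separable, then $\St(\A)$ contains $1$ and all semicontinuous elements, and $\Sigma(\A)\subseteq\Ba(\A)$.
\end{itemize}
\end{theorem}

Part (i) is from \cite{P72}, where the closure property is Theorem 3.7. Part (ii) follows by taking limits in one variable at a time. In (iii) the space $Q(\A)$ is metrizable, so increasing nets can be replaced by sequences, and the last inclusion is dominated convergence.

\subsection{Preamble on carriers}

In this subsection $\A$ is separable. A \emph{carrier} of a state $\phi$ is a central projection $z$ of $\A\dd$ with $z\in\St(\A)$ and $\phi(z)=1$. A countable infimum of carriers of $\phi$ is again one.

\begin{lemma}\label{carrier}
For every state $\phi$ there is a state $\phi'$ with the following property. If $b_n\in\St(\A)$ are positive and $\sum\phi'(b_n)<\infty$, then there is a positive $c\in\St(\A)$ whose range projection is a carrier of $\phi$ and which satisfies $\norm{cb_nc}\le1$ for all $n$.
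\end{lemma}

\begin{proof}
Let $u_1,u_2,\dots$ be a dense subgroup of the unitary group of $\A+\CC1$, and put $\phi'=\sum2^{-k}\phi(u_k^*\,\cdot\,u_k)$. Given the $b_n$, let $h_n=1+b_1+\dots+b_n$, and let $c_0\in\St(\A)$ be the square root of the decreasing limit of $h_n^{-1}$. From $c_0^2\le h_n^{-1}$ we get $\norm{c_0h_nc_0}\le1$. If the vector $\xi$ represents $\phi'$ and $c_0\eta=0$, then
\[
|\inner{\xi}{\eta}|^2\le\phi'(h_n)\inner{h_n^{-1}\eta}{\eta}\longrightarrow0 .
\]
So the range projection $r$ of $c_0$ has $\phi'(r)=1$, that is, $\phi(u_k^*ru_k)=1$ for all $k$. The projection $z=\bigwedge_ku_k^*ru_k\le r$ commutes with every $u_k$, and is therefore a carrier of $\phi$. Take $c=c_0z$.
\end{proof}

\begin{proposition}\label{local}
An element $x\in\A\dd\sa$ lies in $\U(\A)$ if and only if every state has a carrier $z$ with $xz\in\St(\A)$.
\end{proposition}

\begin{proof}
If $z$ is such a carrier of $\phi$, then $x$ lies between the elements $xz\pm\norm x(1-z)$ of $\St(\A)$, which agree at $\phi$. This proves sufficiency.

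Conversely, choose semicontinuous $k_n\le x\le h_n$ with $\phi'(h_n-k_n)<4^{-n}$, and apply Lemma \ref{carrier} to $b_n=2^n(h_n-k_n)$. Then $0\le c(h_n-x)c\le2^{-n}$, so $cxc\in\St(\A)$. If $z$ is the range projection of $c$, the elements $(c+\frac1n)^{-1}cxc\,(c+\frac1n)^{-1}$ converge strongly to $xz$.
\end{proof}

\section{Measurable elements which behave badly}

This section contains our examples. Sections \ref{summ}--\ref{inertsec} produce an element of $\Ba(\M)$ outside $\Sigma(\M)$, and Section \ref{transfer} moves it to other algebras. Section \ref{squaresec} is independent of the rest.

\subsection{A summation method}\label{summ}

Make $\NN=\{1,2,\dots\}$ into a tree with root $1$, in such a way that each $n\ge2$ has a parent $n^-<n$ and each vertex has infinitely many children. The \emph{level} $|n|$ is the distance from $n$ to the root. A \emph{chain} is a finite (possibly empty) or infinite sequence of vertices $n_i\ge2$ with
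\[
n_1^-<n_1\le n_2^-<n_2\le\cdots .
\]
It \emph{lies in} an interval if all the displayed numbers do. For $t\in\RR^\NN$ and $m\le m'\le\infty$ put
\[
w_{m,m'}(t)=\sup\sum_i2^{-|n_i|}\,|t_{n_i^-}-t_{n_i}|,
\]
the supremum being over finite chains lying in $[m,m']$. Let $w=w_{1,\infty}$. Concatenation of chains gives
\begin{equation}\label{super}
w_{m,m'}+w_{m',m''}\le w_{m,m''}.
\end{equation}
We set
\[
T=\{t\in\RR^\NN\mid |t_1|\le2,\ w(t)\le1\}.
\]
Induction on the level and \eqref{super} show, respectively, that for $t\in T$
\begin{equation}\label{bounds}
|t_n|\le2^{|n|+1},\qquad\lim_{m\to\infty}w_{m,\infty}(t)=0 .
\end{equation}
Thus $T$ is compact, convex and symmetric. We also write $t_n$ for the $n$th coordinate function on $T$. Let $T_0$ be the set of finitely supported elements of $T$. For finitely supported $t$, a late child of the root shows that $|t_1|\le2w(t)$, so $t\in T_0$ as soon as $w(t)\le1$.

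Given integers $\kk=(k_1\le\dots\le k_J)$ in $\NN$, put $k_0=1$ and $k_j=k_J$ for $j>J$. Let $t^\kk$ be the indicator function of the finite set of vertices $n$ such that $v\le k_{|v|}$ for every $v$ on the path from the root to $n$, endpoints included. Say that $n$ is \emph{cut} by $\kk$ if $t^\kk_{n^-}\ne t^\kk_n$. If $n$ has level $j$ and is cut, then
\begin{equation}\label{cut}
n^-\le k_{j-1}\le k_j<n .
\end{equation}
Hence \emph{a chain contains at most one cut vertex of each level}. In particular $t^\kk\in T_0$. For a bounded function $F$ of $\kk$ write
\[
L_JF=\limsup_{k_1\to\infty}\cdots\limsup_{k_J\to\infty}F(k_1,\dots,k_J).
\]

\begin{lemma}\label{sum}
The set $K=\{f\in\RR^\NN\mid|\inner ft|\le1\text{ for all }t\in T_0\}$ is compact and convex. For each $f\in K$ there is a unique number $\sigma(f)$ such that
\begin{equation}\label{sigma}
L_J\,|\inner f{t^\kk}-\sigma(f)|\le2^{-J}\qquad\text{for all }J .
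\end{equation}
The function $\sigma$ is bounded, is of Baire class two, and obeys the barycentric formula on $K$. If $f$ is finitely supported, then $\sigma(f)=\sum f_n$.
\end{lemma}

\begin{proof}
If a number as in \eqref{sigma} exists, it equals $\lim_JL_J\inner f{t^\kk}$. So it is unique, lies in $[-1,1]$, and is a Borel function of $f$. Fatou's lemma, applied $J$ times, shows the following: if $\sigma$ exists almost everywhere for a probability measure $\nu$ on $K$, then it exists at the barycenter of $\nu$ and equals $\int\sigma\,d\nu$ there.

Let $\mathbf e_n$ be the coordinate vectors, and let $Z\subseteq[-1,1]^\NN$ be the closure of the set of sums
\begin{equation}\label{chainsum}
\sum_i\pm2^{-|n_i|}(\mathbf e_{n_i^-}-\mathbf e_{n_i})
\end{equation}
over finite chains. The polar of $Z$ among finitely supported sequences is $T_0$. By the bipolar theorem $K$ is the closed convex hull of $Z$. Thus $K$ is compact and consists of the barycenters of probability measures on $Z$. To get existence and the barycentric formula, it remains to show that $\sigma$ exists on $Z$.

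In a convergent sequence of sums \eqref{chainsum} we may assume that each sign is eventually constant, and that each of $n_1^-,n_1,n_2^-,\dots$ is eventually constant or tends to infinity, missing entries being read as $\infty$. So each $f\in Z$ is either a sum \eqref{chainsum} over a finite or infinite chain, or such a sum over a finite chain plus one term $\gamma\mathbf e_v$ with $\gamma=\pm2^{-|v|-1}$. Put $\gamma=0$ and $v=1$ in the first case.

Only finitely many $n_i$ have $n_i^-\le k_{j-1}$. So by \eqref{cut}, if each $k_j$ with $1\le j\le J$ is large enough in terms of $k_{j-1}$, no $n_i$ of level at most $J$ is cut. If also $k_1\ge v$, then $t^\kk_v=1$ and
\[
|\inner f{t^\kk}-\gamma|\le\sum_{j>J}2^{-j}=2^{-J}.
\]
Hence $\sigma(f)=\gamma$.

In particular $\sigma$ vanishes on all but countably many points of $Z$. Since each function $\nu\mapsto\nu(\{f\})$ is upper semicontinuous, $\nu\mapsto\int\sigma\,d\nu$ is of Baire class two on the probability measures on $Z$. By Saint Raymond's theorem \cite{SR}, a function on a compact metrizable space is of a given Baire class if its composition with a continuous surjection from another such space is. So $\sigma$ is of class two. The last assertion holds because $t^\kk_n=1$ for $n\le k_1$.
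\end{proof}

\subsection{A series in $\M$}

Let $e_0,e_1$ be the standard basis of $\CC^2$. Embed $H_n=(\CC^2)^{\otimes n}$ in $H_{n+1}$ by $\xi\mapsto\xi\otimes e_0$, so that $\M$ acts on the completion of $\bigcup H_n$. For $\xi\in H_{n-1}$ we write $\xi^{(n)}=\xi\otimes e_1\in H_n$. Let $V$ be the countable set of unit vectors in $\bigcup H_n$ whose coordinates are algebraic numbers. Label the vertices $n\ge2$ by pairs in $V\times\QQ$, in such a way that each pair labels infinitely many children of each vertex.

We define self-adjoint elements $d_n\in\M_{n-1}\otimes p_{e_1}$ by recursion, so that
\begin{equation}\label{contr}
y^m_t=\sum_{n\le m}t_nd_n\quad\text{satisfies}\quad\norm{y_t^m}<1\qquad(t\in T).
\end{equation}
For a unit vector $\xi\in H_m$ and $a,b\in\M_m$ we can then define a function in $C(T)$ and a number by
\[
R_\xi(a,b)(t)=\inner{(1-y_t^m)^{-1}a\xi}{b\xi},\qquad\rho(\xi)=\norm{R_\xi(1,1)} .
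\]
These do not change when $m$ is increased, because $d_n$ vanishes on $H_m$ for $n>m$.

Put $d_1=0$. Call a vertex $n$ with label $(\xi,\delta)$ \emph{active} if $\xi\in H_{n-1}$ and $2^{|n|+1}|\delta|\rho(\xi)<1$. In that case let
\[
d_n=\delta\,p_\xi\otimes p_{e_1},
\]
where $p_\xi\in\M_{n-1}$ has rank one on $H_{n-1}$. Otherwise let $d_n=0$. For active $n$, the operator $y^n_t$ on $H_n$ is the direct sum of $y_t^{n-1}$ and $y_t^{n-1}+\delta t_np_\xi$. Every positive invertible $h$ satisfies
\begin{equation}\label{rankone}
p_\xi\le\inner{h^{-1}\xi}{\xi}\,h .
\end{equation}
With $h=1-y_t^{n-1}$ and \eqref{bounds}, this shows that $1-y^n_t$ is positive and invertible. As $T$ is symmetric, \eqref{contr} follows for $m=n$.

Let $N(v,\xi,\delta)$ be the set of active children of $v$ with label $(\xi,\delta)$. It is infinite whenever $2^{|v|+2}|\delta|\rho(\xi)<1$.

By \eqref{contr}, $\phi\mapsto(\phi(d_n))_n$ is a continuous affine map of $Q(\M)$ into $K$. So by Lemma \ref{sum} the formula
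\[
\phi(x_0)=\sigma\bigl((\phi(d_n))_n\bigr)
\]
defines a self-adjoint element $x_0\in\Ba(\M)$ of Baire class two. For $\xi\in V$ the number $\omega_\xi(x_0)$ is the finite sum $\sum_n\omega_\xi(d_n)$, and hence
\begin{equation}\label{drift}
\omega_{\xi^{(n)}}(x_0)=\omega_\xi(x_0)+\delta\qquad(n\in N(v,\xi,\delta)).
\end{equation}
We shall see that, generically, no element of $\Sigma(\M)$ can register the passage from $\xi$ to $\xi^{(n)}$ in this way.

Let $\E$ be the space of sesquilinear maps $\D\times\D\to C(T)$, with the topology of norm convergence at each pair $(a,b)$. It is a countable product of copies of $C(T)$. A sequence in $\E$ converges weakly exactly when, for each $(a,b)$, it converges boundedly and pointwise on $T$. For $R\in\E$ and real $s\in C(T)$ put
\[
\Phi_sR(a,b)=R(a,b)+\frac{s\,R(a,1)R(1,b)}{1-sR(1,1)},
\]
provided the denominator has no zeros. By the formula for the inverse of a rank one perturbation, $\Phi_sR_\xi$ is obtained from $R_\xi$ by replacing $y^m_t$ with $y^m_t+s(t)p_\xi$. This and \eqref{rankone} give the following rules.

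\begin{lemma}\label{rules}
Let $\xi\in V$, and let $s,s'\in C(T)$ be real with $(\norm s+\norm{s'})\rho(\xi)\le\frac12$.
\begin{itemize}
\item[(i)] $\Phi_{s'}\Phi_sR_\xi=\Phi_{s+s'}R_\xi$, and $1/\Phi_sR_\xi(1,1)=1/R_\xi(1,1)-s$.
\item[(ii)] For invertible $g\in\D$ we have, pointwise on $T$,
\[
|\log\Phi_sR_\xi(g,g)-\log R_\xi(g,g)|\le2\rho(\xi)|s| .
\]
\item[(iii)] If $n\in N(v,\xi,\delta)$, then $R_{\xi^{(n)}}=\Phi_{\delta t_n}R_\xi$ on $\M_{n-1}\times\M_{n-1}$.
\end{itemize}
\end{lemma}

\subsection{Generic values}

Let $g_1=1,g_2,\dots$ list the invertible elements of $\D$ with algebraic entries. For each $a,b\in\D$, the value $R(a,b)$ is a fixed finite linear combination of the values $R(g_j,g_j)$. This follows by polarization, since $R(a+\lambda,a+\lambda)$ is a quadratic polynomial in $\lambda\in\RR$ and $a+\lambda$ is invertible for large $\lambda$. So convergence in $\E$, weak or not, can be tested on the pairs $(g_j,g_j)$.

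For $\xi\in V$ and $m\in\NN$, let $W_m(\xi)$ consist of those $\eta\in V$ for which there are $\epsilon<1/m$ and an integer $m'\ge m$ with
\begin{equation}\label{nbhd}
|\log R_\eta(g_j,g_j)-\log R_\xi(g_j,g_j)|\le\epsilon+w_{m,m'}\quad\text{on }T,\qquad j\le m .
\end{equation}
We call $m'$ a \emph{witness} for $\eta\in W_m(\xi)$.

\begin{lemma}\label{topology}
The sets $W_m(\xi)$ form bases of open neighborhoods for a topology on $V$ with the following properties.
\begin{itemize}
\item[(i)] If $R_{\xi_k}\to R_\xi$ in $\E$, then $\xi_k\to\xi$. If $\xi_k\to\xi$, then $R_{\xi_k}\to R_\xi$ weakly.
\item[(ii)] The map $\xi\mapsto\omega_\xi$ is continuous, and the unitaries of $\D$ with algebraic entries act transitively on $V$ by homeomorphisms.
\end{itemize}
\end{lemma}

\begin{proof}
The sets $W_m(\xi)$ decrease with $m$. If $\eta$ satisfies \eqref{nbhd}, then \eqref{super} gives $W_k(\eta)\subseteq W_m(\xi)$ as soon as $k\ge m'$ and $\epsilon+1/k\le1/m$. So we have a first countable topology in which these sets are open. The first half of (i) is clear, and the second follows from $w\le1$ and \eqref{bounds}. For (ii), note that $\omega_\xi(a)=R_\xi(a,1)(0)$ and $R_{u\xi}(g,g)=R_\xi(gu,gu)$. Transitivity follows from the Gram--Schmidt process.
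\end{proof}

Let $\Omega$ be the space of maximal filters of nonempty open subsets of $V$, that is, the Stone space of the regular open sets. It is compact and Hausdorff. The sets $[U]=\{p\in\Omega\mid U\in p\}$, for nonempty open $U$, are nonempty, clopen, and form a base. Along each $p\in\Omega$ the states $\omega_\xi$ converge to a state $\phi_p$ of $\M$, and $p\mapsto\phi_p$ is continuous. The unitaries of Lemma \ref{topology}(ii) act on $\Omega$ by homeomorphisms, with $\phi_{up}=\phi_p(u^*\,\cdot\,u)$.

For $b\in\Ba(\M)\sa$ and $\xi\in V$, let $b^\vee(\xi)$ be the infimum of those $c$ for which $\xi$ has an open neighborhood $U$ with $\{p\in[U]\mid\phi_p(b)>c\}$ meager. Put $b_\wedge=-(-b)^\vee$. Then $b_\wedge\le b^\vee$, the function $b^\vee$ is upper semicontinuous on $V$, and $b_\wedge$ is lower semicontinuous.

\begin{lemma}\label{baire}
Let $b_k\to b$ weakly in $\Ba(\M)\sa$, let $b^\vee(\xi)>c$, and let $U$ be an open neighborhood of $\xi$. There are $c'>c$, $k_0\in\NN$ and a nonempty open $U'\subseteq U$ such that $(b_k)_\wedge\ge c'$ on $U'$ for all $k\ge k_0$. In particular, $\xi$ lies in the closure of the open set $\{b_\wedge>c\}$.
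\end{lemma}

\begin{proof}
Take $c<c'<b^\vee(\xi)$. For some $k_0$, the Borel set of those $p\in[U]$ with $\phi_p(b_k)>c'$ for all $k\ge k_0$ is nonmeager. It is then comeager in some $[U']$. The last assertion is the case of a constant sequence.
\end{proof}

The next lemma rests on superposition of vectors.

\begin{lemma}\label{convex}
For $b\in\Ba(\M)\sa$ and $c\in\RR$, the closure $C(b,c)$ in $\E$ of $\{R_\xi\mid b^\vee(\xi)>c\}$ is convex.
\end{lemma}

\begin{proof}
Let $C$ be the closed convex hull of $\{R_\xi\mid b_\wedge(\xi)>c\}$. It is weakly closed, so $C(b,c)\subseteq C$ by Lemmas \ref{baire} and \ref{topology}(i). For the converse, let $b_\wedge(\xi_i)>c'>c$ for $i=1,\dots,q$, and let $\lambda_i$ be positive rationals with sum $1$. We must show that $\sum\lambda_iR_{\xi_i}\in C(b,c)$.

Take $m$ with all $\xi_i\in H_m$, and distinct $n_1,\dots,n_q>m$ with $d_{n_i}=0$. Put
\[
\zeta_i=\xi_i^{(n_i)},\qquad\eta_\beta=\sum_i\beta_i\sqrt{\lambda_i}\,\zeta_i\quad(\beta\in\{\pm1\}^q).
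\]
The spaces $\{\xi^{(n_i)}\mid\xi\in H_m\}$ are mutually orthogonal copies of the $\M_m$-module $H_m$, and every $d_n$ with $n>m$ vanishes on them. Hence $\eta_\beta\in V$, and on $\M_m\times\M_m$ we have
\[
R_{\zeta_i}=R_{\xi_i},\qquad R_{\eta_\beta}=\sum_i\lambda_iR_{\xi_i}.
\]
For large $m$ the first identity gives $b_\wedge(\zeta_i)>c'$. By the second, it suffices to show that then $b^\vee(\eta_\beta)>c$ for some $\beta$.

Suppose not, and take $c<c''<c'$. Choose unitaries with algebraic entries such that $u_i\zeta_1=\zeta_i$ and $u_\beta\zeta_1=\eta_\beta$. If $U$ is a small enough neighborhood of $\zeta_1$, then all $p\in[U]$ outside a meager set satisfy
\[
\phi_p(u_i^*bu_i)\ge c',\qquad\phi_p(u_\beta^*bu_\beta)\le c''
\]
for all $i$ and $\beta$. So there are states $\psi_k\to\omega_{\zeta_1}$ satisfying these inequalities. Put $a_\beta=\sum_i\beta_i\sqrt{\lambda_i}\,u_i$. Since $u_\beta-a_\beta\in\M$ annihilates $\zeta_1$, we have $\psi_k((u_\beta-a_\beta)^*(u_\beta-a_\beta))\to0$. By the Cauchy--Schwarz inequality, $\limsup_k\psi_k(a_\beta^*ba_\beta)\le c''$ for every $\beta$. But the average of $a_\beta^*ba_\beta$ over $\beta$ is $\sum\lambda_iu_i^*bu_i$, on which each $\psi_k$ is at least $c'$. This is a contradiction.
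\end{proof}

\begin{lemma}\label{value}
For every $\xi\in V$ we have $x_0^\vee(\xi)=(x_0)_\wedge(\xi)=\omega_\xi(x_0)$.
\end{lemma}

\begin{proof}
Fix $m_0\ge4$. It suffices to show that the Borel set
\[
B=\{p\in[W_{m_0}(\xi)]\mid|\phi_p(x_0)-\omega_\xi(x_0)|>4/\sqrt{m_0}\}
\]
is meager. Otherwise there are a nonempty open $U_0\subseteq W_{m_0}(\xi)$ and dense open sets $O_i\subseteq\Omega$ with $[U_0]\cap\bigcap_{i\ge1} O_i\subseteq B$.

Put $\xi_0=\xi$. Given a nonempty open $U_{i-1}\subseteq W_{m_{i-1}}(\xi_{i-1})$, choose a nonempty open $U'\subseteq U_{i-1}$ with $[U']\subseteq O_i$, and a point $\xi_i\in U'$. Then choose a witness $m_i\ge2m_{i-1}$ for $\xi_i\in W_{m_{i-1}}(\xi_{i-1})$, so large that $U_i=W_{m_i}(\xi_i)$ lies in $U'$. By compactness there is $p\in\bigcap[U_i]$, and $p\in B$.

Put $\tilde w=\sum_{i\ge0}w_{m_i,m_{i+1}}$. Let $t\in T_0$ and $y_t=\sum t_nd_n\in\D$. For large $i$ we have $w_{m_i,\infty}(t)=0$, and $\phi_p$ is a limit of states $\omega_\eta$ with $\eta\in U_i$. Adding the inequalities \eqref{nbhd} for $g_1=1$ along $\xi_0,\dots,\xi_i,\eta$, we obtain
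\[
\bigl|\log\phi_p((1-y_t)^{-1})-\log\omega_\xi((1-y_t)^{-1})\bigr|\le2/m_0+\tilde w(t).
\]
For $|r|\le\frac12$ we have $e^r\le(1-r)^{-1}\le1+r+2r^2$. So for every state $\psi$ and $0<\lambda\le\frac12$,
\[
\lambda\psi(y_t)\le\log\psi((1-\lambda y_t)^{-1})\le\lambda\psi(y_t)+2\lambda^2 .
\]
Applying the previous estimate to $\lambda t$, with $\lambda=m_0^{-1/2}$, gives
\[
|\phi_p(y_t)-\omega_\xi(y_t)|\le4/\sqrt{m_0}+\tilde w(t).
\]

Now take $t=t^\kk$. The number $\tilde w(t^\kk)$ is the sum of $2^{-|n|}$ over the cut vertices of a single chain, for each of which $n^-$ and $n$ lie in a common interval $[m_i,m_{i+1}]$. Only finitely many vertices with the latter property have $n^-\le k_{j-1}$. As in the proof of Lemma \ref{sum}, it follows that $L_J\tilde w(t^\kk)\le2^{-J}$. By \eqref{sigma} we conclude that $|\phi_p(x_0)-\omega_\xi(x_0)|\le4/\sqrt{m_0}$, contradicting $p\in B$.
\end{proof}

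\subsection{Beyond sequential limits in $\M$}\label{inertsec}

\begin{definition}\label{inert}
An element $b\in\Ba(\M)\sa$ is \emph{inert} if the following holds for every vertex $v$, every $c\in\RR$ and every $\delta\in\QQ$. Whenever $U\subseteq V$ is a nonempty open set on which
\[
b_\wedge>c\qquad\text{and}\qquad2^{|v|+9}|\delta|\rho\le1,
\]
there is $\xi\in U$ such that $b^\vee(\xi^{(n)})>c$ for infinitely many $n\in N(v,\xi,\delta)$.
\end{definition}

To show that inertness survives limits, we shall make a move at a vertex $n$ and then undo it at the children of $n$. The definition allows only smaller moves there, so we first show how to put several of them together.

\begin{lemma}\label{transport}
Let $b$ be inert and $b^\vee(\eta)>c$. Let $v$ be a vertex, and let $\delta\in\QQ$ satisfy $2^{|v|+7}|\delta|\rho(\eta)\le1$. Then there are $\zeta_r\in V$ with $b^\vee(\zeta_r)>c$, and functions $\mu_r\in C(T)$, each an average of finitely many coordinates $t_l$ with $l^-=v$, such that
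\[
R_{\zeta_r}-\Phi_{\delta\mu_r}R_\eta\longrightarrow0\quad\text{weakly as }r\to\infty .
\]
\end{lemma}

\begin{proof}
Note that $|\delta t_l|\rho(\eta)\le1/32$ for every child $l$ of $v$. Fix $r\ge64$, and put $\eta_0=\eta$ and $m_0=r$. For $i\le64$ we construct $\eta_i\in V$ and $m_i\ge r$ with $b^\vee(\eta_i)>c$ and
\begin{equation}\label{budget}
\frac{\rho(\eta)}{R_{\eta_i}(1,1)}\ge\exp\Bigl(-\frac i{64}-w_{r,m_i}\Bigr)-\frac i{64\cdot32}\quad\text{on }T .
\end{equation}
This holds for $i=0$. Suppose it holds for $i-1$. If $\xi\in W_{m_{i-1}}(\eta_{i-1})$ has witness $m'$, then \eqref{super} gives
\[
\frac{\rho(\eta)}{R_\xi(1,1)}\ge\exp\Bigl(-\frac i{64}-w_{r,m'}\Bigr)-\frac{i-1}{64\cdot32}\ge e^{-2}-\frac1{32}>\frac1{16}.
\]
So $2^{|v|+9}|\delta/64|\rho\le1$ on $W_{m_{i-1}}(\eta_{i-1})$. By Lemma \ref{baire} this set has a nonempty open subset on which $b_\wedge>c$. Inertness provides $\xi_i\in W_{m_{i-1}}(\eta_{i-1})$ and $l_i\in N(v,\xi_i,\delta/64)$, with $l_i\ge r$, such that $\eta_i=\xi_i^{(l_i)}$ has $b^\vee(\eta_i)>c$. Let $m_i$ be a witness for $\xi_i$. Then \eqref{budget} follows from the last display and Lemma \ref{rules}(i),(iii). Finally put
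\[
\zeta_r=\eta_{64},\qquad\mu_r=\frac1{64}\sum_{i=1}^{64}t_{l_i}.
\]

Now let $r\to\infty$. For fixed $j$ and large $r$, each of the $128$ steps $\eta_{i-1}\to\xi_i$ and $\xi_i\to\eta_i$ changes $\log R(g_j,g_j)$ by at most $2$. So the sequence in the statement is bounded in $\E$.

Fix $t\in T$. In proving convergence at $t$ we may pass to a subsequence along which each $t_{l_i}$ has a limit $\gamma_i$. For $r\ge j$ the step $\eta_{i-1}\to\xi_i$ changes $\log R(g_j,g_j)(t)$ by at most $1/r+w_{r,\infty}(t)$, which tends to $0$. By Lemma \ref{rules}(i),(iii) and induction on $i$,
\[
R_{\eta_i}(a,a')(t)\longrightarrow\Phi_{\delta(\gamma_1+\dots+\gamma_i)/64}R_\eta(a,a')(t)\qquad(a,a'\in\D).
\]
For $i=64$ this is also the limit of $\Phi_{\delta\mu_r}R_\eta(a,a')(t)$.
\end{proof}

\begin{proposition}\label{limit}
If $b_k\to b$ weakly in $\Ba(\M)\sa$ and every $-b_k$ is inert, then $b$ is inert.
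\end{proposition}

\begin{proof}
Let $v,c,\delta,U$ be as in Definition \ref{inert}. By Lemma \ref{baire} there are $c'>c$, $k_0$ and a set $W_m(\xi)\subseteq U$ such that
\begin{equation}\label{promise}
(b_k)_\wedge\ge c'\quad\text{on }W_m(\xi)\qquad(k\ge k_0).
\end{equation}
All but finitely many $n$ in the infinite set $N(v,\xi,\delta)$ satisfy $n\ge m$ and $g_1,\dots,g_m\in\M_{n-1}$. We show that $b_\wedge(\xi^{(n)})\ge c'$ for every such $n$, which will finish the proof.

Suppose that $b_\wedge(\xi^{(n)})<c'$. Write $\norm R_m=\max_{j\le m}\norm{R(g_j,g_j)}$, and let $\epsilon>0$ be a number depending only on $\xi$ and $m$, to be specified below. The convex set $C_k=C(-b_k,-c')$ is the closure of $\{R_\eta\mid(b_k)_\wedge(\eta)<c'\}$.

Lemma \ref{baire}, applied to $-b_k\to-b$, gives a sequence $\eta_i\to\xi^{(n)}$ such that each $R_{\eta_i}$ lies in $C_k$ for all large $k$. As $R_{\eta_i}\to R_{\xi^{(n)}}$ weakly, every open neighborhood of $R_{\xi^{(n)}}$ in $\E$ contains a convex combination of finitely many $R_{\eta_i}$. It therefore meets $C_k$ for all large $k$. Also $\rho(\xi^{(n)})<2\rho(\xi)$ by Lemma \ref{rules}. Hence we can fix $k\ge k_0$ and $\eta\in V$ with $(b_k)_\wedge(\eta)<c'$ and $\rho(\eta)\le2\rho(\xi)$, such that
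\[
\norm{\Phi_sR_\eta-\Phi_sR_{\xi^{(n)}}}_m<\epsilon\qquad\text{whenever }\norm s\le2^{|n|+2}|\delta| .
\]

Since $2^{|n|+7}|\delta|\rho(\eta)\le2^{|v|+9}|\delta|\rho(\xi)\le1$, Lemma \ref{transport} applies to $-b_k$, the vertex $n$ and the number $-\delta$. It gives forms $R_{\zeta_r}\in C_k$ with $R_{\zeta_r}-\Phi_{-\delta\mu_r}R_\eta\to0$ weakly. Some finite convex combination of these differences has $\norm\cdot_m<\epsilon$. Call its weights $\lambda_r$. As $\sum\lambda_rR_{\zeta_r}\in C_k$, there is $\zeta\in V$ with
\[
(b_k)_\wedge(\zeta)<c',\qquad\Bigl\|R_\zeta-\sum_r\lambda_r\Phi_{-\delta\mu_r}R_\eta\Bigr\|_m<\epsilon .
\]
By Lemma \ref{rules}(i),(iii) it follows that $\norm{R_\zeta-R'}_m<2\epsilon$, where
\[
R'=\sum_r\lambda_r\Phi_{\delta(t_n-\mu_r)}R_\xi .
\]

Let $m'$ bound the finitely many children $l$ of $n$ which occur here. Each such $l$ is a one-element chain lying in $[m,m']$, so $|t_n-\mu_r|\le2^{|v|+2}w_{m,m'}$ on $T$. Lemma \ref{rules}(ii) now yields
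\[
e^{-w_{m,m'}}R_\xi(g_j,g_j)\le R'(g_j,g_j)\le e^{w_{m,m'}}R_\xi(g_j,g_j).
\]
In particular the functions $R'(g_j,g_j)$, $j\le m$, have a positive lower bound depending only on $\xi$ and $m$. We may thus have chosen $\epsilon$ so small that $\norm{R_\zeta-R'}_m<2\epsilon$ forces the corresponding logarithms to differ by at most $1/(2m)$. Then $\zeta\in W_m(\xi)$, contradicting \eqref{promise}.
\end{proof}

\begin{theorem}\label{car}
The element $x_0\in\Ba(\M)$, which is of Baire class two, does not belong to $\Sigma(\M)$.
\end{theorem}

\begin{proof}
For $a\in\M\sa$ we have $a^\vee(\xi)=a_\wedge(\xi)=\omega_\xi(a)$, and $\omega_{\xi^{(n)}}\to\omega_\xi$ as $n\to\infty$. So $a$ is inert. By Proposition \ref{limit}, the set of $b\in\Ba(\M)$ for which both $\pm(b+b^*)$ are inert is weakly sequentially closed. Hence every self-adjoint element of $\Sigma(\M)$ is inert.

We check that $x_0$ is not. Fix $\xi_0\in V$. Since $\rho\le e^2\rho(\xi_0)$ on $W_1(\xi_0)$, there is a rational $\delta<0$ with $2^9|\delta|\rho\le1$ on that set. By Lemma \ref{value} the function $\xi\mapsto\omega_\xi(x_0)$ is continuous on $V$, so
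\[
U=\{\xi\in W_1(\xi_0)\mid|\omega_\xi(x_0)-\omega_{\xi_0}(x_0)|<|\delta|/2\}
\]
is open. With $c=\omega_{\xi_0}(x_0)+\delta/2$ we have $(x_0)_\wedge>c$ on $U$. But by \eqref{drift} and Lemma \ref{value}, $x_0^\vee(\xi^{(n)})<c$ for all $\xi\in U$ and $n\in N(1,\xi,\delta)$.
\end{proof}

\subsection{Beyond sequential limits in other $C^*$-algebras}\label{transfer}

Let $\A$ be separable and not of type I. By Glimm's theorem in the form \cite[6.7.3]{Pbook}, there are a $C^*$-subalgebra $\B\subseteq\A$ and a closed projection $q\in\A\dd$, commuting with $\B$, such that $q\A q=q\B\cong\M$. Since $\M$ is separable and nuclear, the quotient map $\B\to\M$ has a completely positive contractive section \cite{CE}. So there are completely positive contractions
\begin{equation}\label{glimm}
\iota:\M\to\A,\qquad\kappa:\A\to\M,\qquad\kappa\circ\iota=\operatorname{id}.
\end{equation}
These maps already transfer Theorem \ref{car} to $\A$. The next lemma lets us avoid countably many additional generators as well.

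\begin{lemma}\label{avoid}
Let $e\in\U(\M)$ be positive with $\tau(e)=0$. There is a conditional expectation $E$ of $\M$ onto a subalgebra isomorphic to $\M$ such that $E\dd(e)=0$.
\end{lemma}

\begin{proof}
For each $r\in\NN$, the element $e$ is dominated by a positive invertible element of trace less than $2^{-r}$ which is the supremum of an increasing sequence in $\M\sa$. By compactness of $S(\M)$, that sequence is eventually positive. Enlarging its increments slightly, we find positive $h_{r,i}\in\D$ such that $\sum_i\tau(h_{r,i})<2^{-r}$ and $\psi(e)\le\sum_i\psi(h_{r,i})$ for all states $\psi$.

Arrange all the $h_{r,i}$ in one series, and bracket it into finite sums $h_n$ with $\sum2^n\tau(h_n)<\infty$. Finitely many brackets involve only finitely many values of $r$, so
\[
\psi(e)\le\sum_{n\ge N}\psi(h_n)\qquad(N\in\NN,\ \psi\in S(\M)).
\]

Choose $m_1<m_2<\cdots$ with $h_n\in\M_{m_n}$. Let $E$ be the expectation onto the tensor product of the factors in positions $m_1,m_2,\dots$ obtained by applying $\omega_{e_0}$ or $\omega_{e_1}$ in each other position, the choices being made by independent fair coins. The positive element $E(h_n)$ lies in a unital copy of $\mathbf M_{2^n}$, so $\norm{E(h_n)}\le2^n\tau(E(h_n))$. The right hand side has mean $2^n\tau(h_n)$. Hence almost surely $\sum\norm{E(h_n)}<\infty$, and then $E\dd(e)=0$.
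\end{proof}

\begin{theorem}\label{nontypeI}
Let $\A$ be separable and not of type I, and let $X\subseteq\U(\A)$ be countable. Then $\Ba(\A)$ contains a self-adjoint element of Baire class two which is not in $\Sigma(\A\cup X)$.
\end{theorem}

\begin{proof}
Take $\iota,\kappa$ as in \eqref{glimm}. By Proposition \ref{local} the state $\tau\circ\kappa$ has a carrier $z$ with $Xz\subseteq\St(\A)$. Since $z$ is central, $\Sigma(\A\cup X)z\subseteq\Sigma(\A)$.

The map $\kappa\dd$ is strongly continuous on bounded sets, so $e=\kappa\dd(1-z)$ lies in $\St(\M)$. Moreover $\tau(e)=0$. Let $E:\M\to\M'$ be given by Lemma \ref{avoid}, and put $\theta=E\circ\kappa$. As $\theta\dd(1-z)=0$, we have $\theta\dd(b)=\theta\dd(bz)$ for all $b\in\A\dd$. Thus
\[
\theta\dd(\Sigma(\A\cup X))\subseteq\theta\dd(\Sigma(\A))\subseteq\Sigma(\M').
\]
Regard $x_0$ as an element of $(\M')\dd$, and let $x=(\iota|_{\M'})\dd(x_0)$. As a function on $Q(\A)$, it is $x_0$ composed with a continuous affine map. So it lies in $\Ba(\A)$ and is of Baire class two. But $\theta\dd(x)=x_0\notin\Sigma(\M')$ by Theorem \ref{car}.
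\end{proof}

\subsection{A square which is not measurable}\label{squaresec}

Let $M$ be the Cantor set with the coin-tossing measure and a distinguished point $0$. Let $Y=M^{\omega_1}$, with the product Radon measure $\lambda$. Let $H$ be a Hilbert space with an orthonormal basis consisting of vectors $f$ and $f_\alpha$, $\alpha<\omega_1$, and let $\mathbb K(H)$ denote its compact operators.

\begin{theorem}\label{square}
For the $C^*$-algebra $\A=C(Y)\otimes\mathbb K(H)$, which has density $\aleph_1$, there is $x\in\U(\A)$ with $x^2\notin\U(\A)$.
\end{theorem}

\begin{proof}
We have $\A\dd=C(Y)\dd\,\overline\otimes\,\mathbb B(H)$. Let $N_\alpha=\{y\in Y\mid y_\alpha=0\}$. The sets $N_\alpha\setminus\bigcup_{\beta<\alpha}N_\beta$ are disjoint $\lambda$-null Baire sets. They define orthogonal projections $q_\alpha\in\St(C(Y))$. Let $e_\alpha$ be the rank one partial isometry taking $f$ to $f_\alpha$, and put
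\[
v=\sum_{\alpha<\omega_1}q_\alpha\otimes e_\alpha,\qquad x=v+v^* .
\]
The summands have orthogonal initial projections and orthogonal final projections, so $v$ is a partial isometry.

Let a state $\phi$ and $\epsilon>0$ be given. For finite $F\subseteq\omega_1$, let $x_F\in\St(\A)$ be defined like $x$, with the sum restricted to $F$. Put $P=1\otimes p_f$ and $P_F=1\otimes\sum_{\alpha\notin F}p_{f_\alpha}$. The rest of the sum defining $v$ is a contraction from the range of $P$ to the range of $P_F$. Therefore
\[
\pm(x-x_F)\le\epsilon P+\epsilon^{-1}P_F .
\]
The right hand side is lower semicontinuous. Since $P_F$ decreases to $0$, its value at $\phi$ is less than $2\epsilon$ for suitable $F$. So $x\in\U(\A)$.

Now $Px^2P=\sum_\alpha q_\alpha\otimes p_f$. Hence the state $\lambda\otimes\omega_f$ vanishes on $x^2$, whereas $\operatorname{ev}_y\otimes\,\omega_f$ takes the value $1$ on it for $y\in\bigcup N_\alpha$. Suppose that $x^2\in\U(\A)$. Evaluating a suitable lower semicontinuous majorant at these states, we get a lower semicontinuous function $h\ge0$ on $Y$ with $h\ge1$ on $\bigcup N_\alpha$ and $\int h\,d\lambda<\frac12$. The compact set $\{h\le\frac12\}$ then has positive measure. Each of its coordinate projections is a compact subset of $M$ missing $0$, and so has measure less than $1$. For some $n$, infinitely many of these measures are at most $1-1/n$. Thus the set is null, a contradiction.
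\end{proof}

\section{Automatic measurability in the separable case}

We turn to the positive results. Throughout this section $\A$ is separable.

\subsection{Products and weak limits}

\begin{lemma}\label{komlos}
Let $\phi$ be a state and $(b_n)$ a bounded sequence in $\St(\A)$. There are convex combinations $b_n'$ of $\{b_k\mid k\ge n\}$ and a carrier $z$ of $\phi$ such that $b_n'z$ converges strongly.
\end{lemma}

\begin{proof}
Let the vector $\xi$ represent the state $\phi'$ of Lemma \ref{carrier}. The sequence $b_n\xi$ has a weak cluster point, which lies in the closed convex hull of every tail. So we can choose the $b_n'$ with $\phi'((b'_{n+1}-b'_n)^2)\le8^{-n}$. Lemma \ref{carrier}, applied to $4^n(b'_{n+1}-b'_n)^2$, gives $\norm{(b'_{n+1}-b'_n)c}\le2^{-n}$. Thus $b_n'c$ converges in norm, and the bounded sequence $b_n'$ converges strongly on the closed range of $c$.
\end{proof}

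\begin{theorem}\label{algebra}
For separable $\A$, the space $\U(\A)+i\,\U(\A)$ is a weakly sequentially closed $C^*$-subalgebra of $\A\dd$.
\end{theorem}

\begin{proof}
By Proposition \ref{local}, this space consists of those $x$ for which every state has a carrier $z$ with $xz\in\St(\A)+i\St(\A)$. Carriers are central, and one carrier can be chosen to serve countably many elements. So the space is a $*$-algebra.

Let $x_n\in\U(\A)$ converge weakly to $x$, and let $\phi$ be a state. Choose a carrier $z_0$ with all $x_nz_0\in\St(\A)$, and apply Lemma \ref{komlos} to $b_n=x_nz_0$. The strong limit of $b_n'z$ must be $xz_0z$, which therefore lies in $\St(\A)$. Hence $x\in\U(\A)$. In particular the algebra is norm closed.
\end{proof}

\subsection{The barycentric formula}

Suppose for the moment that $\A$ is unital. Say that $h\in\A\dd$ \emph{covers} a set $G\subseteq S(\A)\times[0,1]$ if $0\le h\le2$ and $\psi(h)\ge s$ for all $(\psi,s)\in G$.

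\begin{lemma}\label{compact}
Let $h\in\Ba(\A)$ cover a compact set $G$. For every state $\phi$ and $0<\epsilon<1$, some $a\in\A$ covers a neighborhood of $G$ and satisfies $\phi(a)<\phi(h)+3\epsilon$.
\end{lemma}

\begin{proof}
Adjoin an isolated point $*$ to $G$. For $a\in\A$ with $0\le a\le2$, define a continuous function on $G\cup\{*\}$ by
\[
F_a(\psi,s)=s-\psi(a),\qquad F_a(*)=\phi(a)-\phi(h).
\]
For a probability measure $\mu$ on this space, $\int F_a\,d\mu$ is a constant plus a bounded linear functional of $a$. By the barycentric formula, the normal extension of this expression is at most $0$ at $a=h$. By Kaplansky's density theorem, $\inf_a\int F_a\,d\mu\le0$.

The functions $F_a$ form a convex set. So by the Hahn--Banach theorem some $F_{a_0}$ is everywhere less than $\epsilon$. Put $a=(1-\epsilon)a_0+2\epsilon$. Then $0\le a\le2$ and $\phi(a)<\phi(h)+3\epsilon$, and on $G$ we have
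\[
\psi(a)>(1-\epsilon)(s-\epsilon)+2\epsilon>s .\qedhere
\]
\end{proof}

We use Choquet's capacitability theorem \cite{Ch} in the following form. Let $\gamma$ be a monotone real function on the subsets of a compact metrizable space, which is continuous along increasing sequences of arbitrary sets and along decreasing sequences of compact sets. Then the value of $\gamma$ on a Borel set is the supremum of its values on compact subsets.

\begin{theorem}\label{capac}
Let $\A$ be separable, and let $x\in\A\dd\sa$ be a Borel function on $Q(\A)$. Then $x$ obeys the barycentric formula if and only if $x\in\U(\A)$.
\end{theorem}

\begin{proof}
If $x\in\U(\A)$, squeeze it at $\phi_\mu$ between semicontinuous elements. These obey the formula, and hence so does $x$.

For the converse it suffices to squeeze $x$, at a given state $\phi$, between elements of $\St(\A)$. We may assume that $\A$ is unital. Indeed, if it is not, then $x\oplus0\in\Ba(\widetilde\A)$, and the projection of $\widetilde\A\dd=\A\dd\oplus\CC$ onto $\A\dd$ maps $\St(\widetilde\A)$ into $\St(\A)$. We may also assume that $0\le x\le1$. For $G\subseteq S(\A)\times[0,1]$ put
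\[
\gamma(G)=\inf\{\phi(h)\mid h\in\St(\A)\text{ covers }G\}.
\]
This function is monotone. By Lemma \ref{compact} it is continuous along decreasing sequences of compact sets.

Let $G_n$ increase to $G$, and let $h_n\in\St(\A)$ cover $G_n$ with $\phi(h_n)<\gamma(G_n)+1/n$. Take $h_n'$ and $z$ from Lemma \ref{komlos}. Then $h_n'$ still covers $G_n$. Put
\[
h=\lim_nh_n'z+2(1-z)\in\St(\A).
\]
If $(\psi,s)\in G$, then for all large $n$
\[
s\le\psi(h_n')\le\psi(h_n'z)+2\psi(1-z).
\]
So $h$ covers $G$. Also $\phi(h)=\lim\phi(h_n')\le\lim\gamma(G_n)$. Thus $\gamma(G)=\lim\gamma(G_n)$.

Apply Choquet's theorem to the Borel set $G=\{(\psi,s)\mid s\le\psi(x)\}$. By Lemma \ref{compact} with $h=x$, the value of $\gamma$ on each compact subset of $G$ is at most $\phi(x)$. Hence $\gamma(G)\le\phi(x)$. That is, there are $h\in\St(\A)$ with $h\ge x$ and $\phi(h-x)$ arbitrarily small. The same argument for $1-x$ gives the approximation from below.
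\end{proof}

\begin{corollary}\label{baralg}
For separable $\A$, the set $\Ba(\A)$ is a weakly sequentially closed $C^*$-algebra.
\end{corollary}

\begin{proof}
By Theorems \ref{algebra} and \ref{capac} and pol\-ar\-ization, we need only see that $x^*x$ is Borel on $Q(\A)$ when $x$ is. For a contraction $b\in\A+\CC1$, the map $\phi\mapsto\phi(b^*\,\cdot\,b)$ of $Q(\A)$ into itself is continuous. So $b^*xb$ is Borel, and hence so is $a^*x$ for $a\in\A$. Finally,
\[
\phi(x^*x)=\sup_a\bigl(2\operatorname{Re}\phi(a^*x)-\phi(a^*a)\bigr),
\]
where $a$ runs through a countable dense subset of $\A$.
\end{proof}

\subsection{Algebras of type I}

\begin{theorem}\label{main}
For a separable $C^*$-algebra $\A$ the following conditions are equivalent.
\begin{itemize}
\item[(i)] $\A$ is of type I.
\item[(ii)] $\Ba(\A)=\Sigma(\A)$.
\item[(iii)] Every element of $\Ba(\A)$ of Baire class two lies in $\Sigma(\A)$.
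\item[(iv)] Every universally measurable projection which is Borel on $Q(\A)$ lies in $\Sigma(\A)$.
\item[(v)] $\Ba(\A)=\Sigma(X)$ for some countable set $X$.
\end{itemize}
\end{theorem}

\begin{proof}
By Corollary \ref{baralg}, $\Ba(\A)$ contains the spectral projections of its self-adjoint elements. So (ii) and (iv) are equivalent by Theorem \ref{capac}. Clearly (ii) implies (iii) and (v). Each of these implies (i) by Theorem \ref{nontypeI}; in the case of (v), note that the real and imaginary parts of the elements of $X$ lie in $\U(\A)$.

Assume (i). Every nonzero quotient of $\A$ then contains a nonzero positive element which generates a commutative hereditary subalgebra \cite[6.1]{Pbook}. So $\A$ has a composition series $(\mathfrak I_\alpha)$, of countable length by separability, in which each $\mathfrak I_{\alpha+1}/\mathfrak I_\alpha$ is generated as a closed ideal by such an element. Let $z_\alpha\in\St(\A)$ be the open central projection of $\mathfrak I_\alpha$. The countably many projections $z_{\alpha+1}-z_\alpha$ have sum $1$. Given $x\in\Ba(\A)$, it thus suffices to show that $x(z_{\alpha+1}-z_\alpha)\in\Sigma(\A)$ for each $\alpha$.

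Identify $\mathfrak I_{\alpha+1}/\mathfrak I_\alpha$ with $\B=\mathfrak I_{\alpha+1}(1-z_\alpha)\subseteq\Sigma(\A)$. Let $e\in\B$ be the generating element and $q$ its range projection. Write $\overline{e\B e}=C_0(Y)$, so that $q\A\dd q=C_0(Y)\dd$. A probability measure $\mu$ on $Y$ defines a state $\psi_\mu=\mu(q\,\cdot\,q)$ of $\A$; for the point mass at $y$ we write $\psi_y$. For $a\in\A$, the element $qaq$ is the strong limit of the sequence $e^{1/n}ae^{1/n}$ in $C_0(Y)$. Hence $y\mapsto\psi_y$ is Borel and $\psi_\mu=\int\psi_y\,d\mu(y)$. The barycentric formula gives
\[
\mu(qxq)=\int\psi_y(x)\,d\mu(y)\qquad\text{for all }\mu .
\]
So $qxq$ is given by a bounded Borel function on the second countable space $Y$. By the classical Lebesgue--Hausdorff theorem it lies in $\Sigma(C_0(Y))\subseteq\Sigma(\A)$.

By Corollary \ref{baralg} the same argument applies to $axb$ for $a,b\in\B$. As $\B e\B$ spans a dense subspace of $\B$, it follows that $\B x\B\subseteq\Sigma(\A)$. Passing to the limit along a sequential approximate unit of $\B$, we get $x(z_{\alpha+1}-z_\alpha)\in\Sigma(\A)$. This proves (ii).
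\end{proof}

\begin{remark}
The Baire class in (iii) cannot be lowered, by the theorem of Mokobodzki quoted in the introduction. As for (iv), all open projections of a separable algebra lie in $\Sigma(\A)$. So outside type I there is a Borel, universally measurable projection which cannot be reached from the open ones by any iteration of algebraic operations, countable lattice operations and weak sequential limits. We do not know whether such a projection can be chosen central.
\end{remark}

\end{document}
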